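# Log-concavity of Ehrhart coefficients for slices of prisms and two-row Kostka polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferroni and McGinnis proved that the Ehrhart polynomial of a slice of a rectangular prism has positive coefficients. We prove that this polynomial is a single mixed volume, that its coefficients are strictly log-concave with an asymptotically optimal constant, and that each coefficient satisfies a Brunn–Minkowski inequality. The inequalities hold more generally for all stretched Kostka polynomials of two-row shape. We also prove the unit-circle conjecture of Ferroni and McGinnis.

## 1. Introduction

Let $n\ge2$, $c\in\mathbb Z_{>0}^n$ and $C=c_1+\dots+c_n$. For an integer $0\le k\le C$, the corresponding *slice of a prism* is

$$P_{k,c}=\{x\in\mathbb R^n: 0\le x_i\le c_i,\ x_1+\dots+x_n=k\}.$$

For $c=(1,\dots,1)$ this is the hypersimplex $\Delta_{k,n}$. We write the Ehrhart polynomial of a lattice polytope as $\operatorname{ehr}(P,t)=\sum_m e_m(P)t^m$.

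### Previous results

Ferroni [Fe] proved that hypersimplices have positive Ehrhart coefficients. The main theorem of Ferroni and McGinnis [FM, Theorems 1.1 and 1.2] extends this to all slices of prisms, through a formula involving weighted permutations and Eulerian numbers. Ferroni, Morales and Panova [FMP] proved positivity for lattice path matroids. The most general result in this direction is due to Li and Shao [LS]: all integral polypositroids, a class containing the slices of prisms, are Ehrhart positive.

These theorems determine the signs of the coefficients. To my knowledge, even unimodality of the coefficients was not known for all hypersimplices.

The Ehrhart polynomials of slices are special *stretched Kostka polynomials* $t\mapsto K_{t\lambda,t\mu}$, with $\lambda$ having two rows. King, Tollu and Toumazet [KTT] conjectured that stretched Kostka and Littlewood–Richardson polynomials have nonnegative coefficients. Ferudun [Fd] proved this for partitions with at most five parts. Alexandersson [Al, Conjecture 3.5] proposed a stronger coefficientwise monotonicity under adding a column.

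Prasad [Pr] treats a conjecture of King, Tollu and Toumazet for rectangular shapes. I have not compared that preprint with the bare positivity statement below. For Kostka polynomials, the novelty claimed here lies in the inequalities and the intersection formula behind them.

### New results

Normalize volume on the translates of $\{\sum x_i=0\}$ so that the lattice of integer points in this hyperplane has covolume one. Let $\operatorname{MV}$ denote mixed volume, with $\operatorname{MV}(K,\dots,K)=\operatorname{vol}(K)$.

**Theorem A.** *Let $P=P_{k,c}$ with $0<k<C$. Put $d=n-1$ and $e_m=e_m(P)$.*

1. *For all $t\ge0$,*
$$\operatorname{ehr}(P,t)=\operatorname{MV}(tP+\Delta_{1,n},\ tP+\Delta_{2,n},\ \dots,\ tP+\Delta_{n-1,n}).$$

2. *For $0<m<d$,*
$$e_m^2\ \ge\ \Big(1+\frac1{d-m}\Big)e_{m-1}e_{m+1},\qquad e_m\ \ge\ \frac{(d!)^{1-m/d}}{(d-m)!}\,e_d^{\,m/d}>0. \tag{1}$$
*In particular, the coefficients are positive, strictly log-concave and unimodal.*

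3. *For any other slice $P_{k',c'}\subset\mathbb R^n$ and every $m\ge1$,*
$$e_m(P_{k+k',c+c'})^{1/m}\ \ge\ e_m(P_{k,c})^{1/m}+e_m(P_{k',c'})^{1/m}.$$

Parts 2 and 3 are special cases of a more general theorem. Let $S^j=\operatorname{Sym}^j\mathbb C^2$, and write $|a|=\sum a_i$. Call $a\in\mathbb Z_{\ge0}^N$ *admissible* if $|a|$ is even and $a_i\le|a|/2$ for all $i$. Put

$$R_a=(S^{a_1}\otimes\dots\otimes S^{a_N})^{SL_2},\qquad F_a(t)=\dim R_{ta}=\sum_m e_m(a)t^m .$$

Lemma 2 below recalls why $F_a$ is a polynomial. Inserting or deleting zero entries of $a$ does not change it.

**Theorem B.** *Let $a,b\in\mathbb Z^N_{\ge0}$ be admissible.*

1. *All coefficients of $F_a$ up to its degree are positive, and they satisfy (1) with $d=\deg F_a$.*
2. *For every $m\ge1$, we have $e_m(a+b)^{1/m}\ge e_m(a)^{1/m}+e_m(b)^{1/m}$.*

**Corollary C.**

1. *For fixed $c$ and $m\ge1$, the sequence $e_m(P_{k,c})^{1/m}$, $0\le k\le C$, is concave.*
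2. *Let $\lambda$ have at most two rows, let $\mu$ have any length, and suppose $K_{\lambda\mu}>0$. Then $K_{t\lambda,t\mu}$ has positive, strictly log-concave coefficients.*
3. *These coefficients weakly increase when $\mu$ moves down in dominance order. They also weakly increase when another such pair $(\lambda',\mu')$ is added to $(\lambda,\mu)$.*

The formula of Ferroni and McGinnis uses numbers $W(\ell,n,r,c)$ counting weighted permutations. Their generating polynomial is

$$p_r(x)=\sum_\ell W(\ell,n,r,c)x^\ell=\sum_{\substack{\sigma\in\mathfrak S_n\\ r\text{ cycles}}}\ \prod_{\gamma\text{ cycle of }\sigma}\frac{1-x^{\sum_{i\in\gamma}c_i}}{1-x}.$$

Our last result proves [FM, Conjecture 4.5].

**Theorem D.** *For $1\le r\le n$, all roots of $p_r$ lie on the unit circle.*

### Relation to the polypositroid theorem

Our results do not contain the theorem of Li and Shao, and log-concavity for all polypositroids is left open here. They go beyond that theorem in two ways. The conclusion for slices is stronger, and Theorem B covers polynomials that are not Ehrhart polynomials of any polypositroid. Section 7 proves the latter claim. It also shows that the constant in (1) is asymptotically optimal and that the Brunn–Minkowski inequality fails for general polypositroids.

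### Method

We show that $F_a(t)$ is a polarization of its own leading term, and hence an intersection number. The divisors involved need not be nef. However, their base loci are small enough that they can be replaced by nef divisors without changing the relevant numbers.

Deducing log-concavity from such a representation follows Stanley [St] and Huh [Hu]. Our use of square-zero classes is in the spirit of Huh, Schröter and Wang [HSW]. The auxiliary linear systems $R_{z^i}$ below are those of Kapranov [Ka], used together by Keel and Tevelev [KT].

## 2. Counting invariants

In Sections 2–5, let $N\ge4$ and $d=N-3$. We identify $R_a$ with the $SL_2$-invariant polynomials in $N$ vectors $(x_i,y_i)$ that are homogeneous of degree $a_i$ in the $i$th vector. Write $[i,j]=x_iy_j-x_jy_i$.

**Lemma 1.** *Let $N=n+2$ and $a=(c_1,\dots,c_n,k,C-k)$. Then $a$ is admissible, and $R_a$ has the basis*

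$$\prod_{i=1}^n[i,n+1]^{v_i}\,[i,n+2]^{c_i-v_i},\qquad v\in P_{k,c}\cap\mathbb Z^n .$$

*Consequently $F_a(t)=\operatorname{ehr}(P_{k,c},t)$.*

*Proof.* Admissibility holds because $|a|=2C$. Specializing the last two vectors to $(0,1)$ and $(-1,0)$ turns the listed invariants into the distinct monomials $x^vy^{c-v}$. So they are independent.

By the Clebsch–Gordan rule,
$$S^k\otimes S^{C-k}=S^{|C-2k|}\oplus S^{|C-2k|+2}\oplus\dots\oplus S^C.$$
Every constituent $S^l$ of $\bigotimes_iS^{c_i}$ has $l\le C$ and $l\equiv C \pmod 2$. Thus $\dim R_a$ is the number of these constituents with $l\ge|C-2k|$. This is the multiplicity of the weight $C-2k$ in $\bigotimes_iS^{c_i}$, namely $|P_{k,c}\cap\mathbb Z^n|$. Applying this to $(tk,tc)$ gives the last assertion. ∎

For $I\subseteq[N]$ put
$$a(I)=\sum_{i\in I}a_i,\qquad u_I(a)=\frac{|a|}2-a(I).$$
Let $\Lambda=\{a\in\mathbb Z^N:|a|\text{ even}\}$ and $\mathcal K=\{a\in\mathbb R^N:0\le a_i\le|a|/2\text{ for all }i\}$. The admissible vectors are the elements of $\Lambda\cap\mathcal K$.

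The hyperplanes $u_I=0$ cut the interior of $\mathcal K$ into open cones, called *chambers*. Their closures cover $\mathcal K$. Given a chamber $\mathcal D$, call $I$ *short* if $u_I>0$ on $\mathcal D$. Then:

- exactly one of $I$ and its complement is short;
- subsets of short sets are short;
- every set of size at most $1$ is short, so short sets have size at most $N-2$;
- $\overline{\mathcal D}=\{a\in\mathcal K:u_I(a)\ge0\text{ for all short }I\}$.

Formulas of the following kind are classical; see for example [HH].

**Lemma 2.** *For admissible $a\in\overline{\mathcal D}$ and integers $t\ge0$,*

$$d!\,F_a(t)=-\frac12\sum_{I\text{ short}}(-1)^{|I|}\prod_{l=2-|I|}^{N-2-|I|}\big(t\,u_I(a)+l\big). \tag{2}$$

*In particular, $F_a$ is a polynomial of degree at most $d$, and $e_0(a)=1$.*

*Proof.* Replacing $a$ by $ta$, we may assume $t=1$. Put $h=|a|/2$. The coefficients of
$$G(q)=\prod_{i=1}^N\frac{1-q^{a_i+1}}{1-q}$$
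are the weight multiplicities of $\bigotimes_i S^{a_i}$. Hence $\dim R_a=[q^h]G-[q^{h\pm1}]G$ for either sign. Averaging the two expressions gives
$$\dim R_a=-\frac12[q^{h+1}](1-q)^2G(q)=-\frac12\sum_{I\subseteq[N]}(-1)^{|I|}[q^{r_I}](1-q)^{-d-1},$$
where $r_I=u_I(a)+1-|I|$.

If $I$ is not short, then $u_I(a)\le0$ and $|I|\ge2$. So $r_I<0$, and the term vanishes. If $I$ is short, then $u_I(a)\ge0$ and $|I|\le d+1$, so $r_I\ge-d$. For every $r\ge-d$ we have
$$[q^r](1-q)^{-d-1}=\frac{(r+1)\cdots(r+d)}{d!}.$$
This proves (2). ∎

For $4\le i\le N$ define the admissible vector

$$z^i=(\underbrace{1,\dots,1}_{i-1},\ i-3,\ 0,\dots,0),\qquad |z^i|/2=i-2 .$$

These vectors produce all the shifts $l$ in (2), simultaneously for every $I$.

**Lemma 3.** *For every $I\subseteq[N]$, the numbers $u_I(z^4),\dots,u_I(z^N)$ are a permutation of $2-|I|,\,3-|I|,\,\dots,\,N-2-|I|$.*

*Proof.* Let $s_i=|I\cap[i]|$, and let $J_i$ be the set of integers $l$ with $2-s_i\le l\le i-2-s_i$. Then $J_3$ is empty. Let $i\ge4$.

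If $i\notin I$, then $J_i=J_{i-1}\sqcup\{i-2-s_i\}$ and $u_I(z^i)=i-2-s_i$.

If $i\in I$, then $J_i=J_{i-1}\sqcup\{2-s_i\}$ and $u_I(z^i)=(i-2)-(s_i-1)-(i-3)=2-s_i$.

In both cases $J_i=J_{i-1}\sqcup\{u_I(z^i)\}$. Induction on $i$ finishes the proof. ∎

## 3. An intersection formula

All varieties are complex, and line bundles are written additively in intersection products.

Fix a chamber $\mathcal D$. The *coincidence partition* of $p\in(\mathbb P^1)^N$ is the partition of $[N]$ in which $i$ and $j$ share a block exactly when $p_i=p_j$. Let $U$ be the set of configurations whose blocks are all short. We use the following standard facts of geometric invariant theory [Do, Chapters 8 and 11].

- For every $b\in\Lambda\cap\mathcal D$, the set $U$ is both the stable and the semistable locus of $\mathcal O(b_1,\dots,b_N)$.
- Configurations in $U$ have at least three distinct points. The quotient $U\to X=U/PGL_2$ is a principal bundle, and $X$ is a smooth irreducible projective variety of dimension $d$.
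- For $a\in\Lambda$, the bundle $\mathcal O(a_1,\dots,a_N)$ descends to a line bundle $L_a$ on $X$. The map $a\mapsto L_a$ is additive, and elements of $R_a$ give sections of $L_a$.
- For $b\in\Lambda\cap\mathcal D$, the bundle $L_b$ is ample, and $H^0(X,L_{tb})=R_{tb}$ for sufficiently large and divisible $t$.

By the last fact, $L_b^d$ equals the coefficient of $t^d$ in $d!\,F_b(t)$. Hence (2) gives
$$L_b^d=-\frac12\sum_{I\text{ short}}(-1)^{|I|}u_I(b)^d\qquad(b\in\Lambda\cap\mathcal D).$$
Both sides are polynomials in $b$, and $\Lambda\cap\mathcal D$ is Zariski dense. So the identity holds on all of $\Lambda$. Polarizing it, we obtain

$$L_{b^1}\cdots L_{b^d}=-\frac12\sum_{I\text{ short}}(-1)^{|I|}\prod_{j=1}^du_I(b^j)\qquad(b^1,\dots,b^d\in\Lambda). \tag{3}$$

Now (2), (3) and Lemma 3 give

$$d!\,F_a(t)=\prod_{i=4}^N(tL_a+L_{z^i})\qquad\text{for admissible }a\in\overline{\mathcal D}. \tag{4}$$

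The bundles $L_{z^i}$ need not be nef, so we examine base points. For a partition $\pi$ of $[N]$ into short blocks, let $X_\pi\subset X$ be the stratum with coincidence partition exactly $\pi$. Its dimension is $|\pi|-3$, so
$$\operatorname{codim}X_\pi=\sum_{B\in\pi}(|B|-1).$$
The open stratum $M=M_{0,N}$ parametrizes configurations of distinct points. Neither $M$ nor $L_a|_M$ depends on the chamber.

**Lemma 4.**

1. *For admissible $a$, the system $R_a$ has no base point on $M$. If $a\in\overline{\mathcal D}$, it has no base point on $X$.*
2. *On a stratum of codimension $\kappa>0$, at most $\kappa-1$ of the systems $R_{z^4},\dots,R_{z^N}$ have a base point.*

*Proof.* Suppose $a(B)\le|a|/2$ for every $B\in\pi$. Write a word containing each index $i$ exactly $a_i$ times, with the letters from each block consecutive. Pair position $s$ with position $s+|a|/2$, for $1\le s\le|a|/2$. Paired letters lie in different blocks. The product of the corresponding brackets therefore belongs to $R_a$ and vanishes nowhere on $X_\pi$. This proves part 1.

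By the same argument, $R_{z^i}$ can have a base point on $X_\pi$ only if some block $B$ has $z^i(B)\ge i-1$. This means that either

- (α) $i\in B$ and $B$ contains at least two smaller indices, or
- (β) $i\notin B$ and $[i-1]\subseteq B$.

Since $i\ge4$, neither case occurs when $|B|\le2$. Let $|B|\ge3$. Case (α) occurs for at most $|B|-2$ indices $i$, and case (β) for at most one. If (β) occurs, then $\{1,2,3\}\subseteq B$, so (α) occurs for at most $|B|-3$ indices $i\ge4$.

The total number of exceptional indices is thus at most $\sum_{B\in\pi}\max(|B|-2,0)$. This is at most $\kappa-1$, because some block has at least two elements. ∎

**Lemma 5.** *Let $Z$ be an irreducible projective variety of dimension $d$, partitioned into finitely many locally closed strata, one of which is a smooth dense open set $Z^\circ$. For $1\le j\le d$, let $V_j$ be a space of sections of a line bundle $D_j$, with no base point on $Z^\circ$. Suppose that on every other stratum $T$, at least $\dim T+1$ of the $V_j$ have no base point.*

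*Then the common zero scheme of general $f_j\in V_j$ is finite, lies in $Z^\circ$, and has length $D_1\cdots D_d$.*

*Proof.* Put $V=\prod_jV_j$. If $r$ of the systems have no base point on a stratum $T$, then
$$\{(p,f)\in T\times V:f_1(p)=\dots=f_d(p)=0\}$$
has dimension at most $\dim T+\dim V-r$. So its general fibre over $V$ is empty if $T\ne Z^\circ$, and finite if $T=Z^\circ$.

A general $f$ is therefore a regular section of $\bigoplus_jD_j$. Its zero scheme represents the top Chern class of this bundle [Fu, Proposition 14.1], whose degree is $D_1\cdots D_d$. ∎

The next proposition is the main step.

**Proposition 6.** *For every finite set $\mathcal A$ of admissible vectors, there is an irreducible projective variety $Y$ of dimension $d$ with nef line bundles $A$ and $H_a$ $(a\in\mathcal A)$ such that*

$$e_m(a)=\frac{H_a^m\cdot A^{d-m}}{d!\,(d-m)!}\qquad(a\in\mathcal A,\ 0\le m\le d). \tag{5}$$

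*Moreover, $H_{a+b}-H_a-H_b$ is effective or trivial whenever $a,b,a+b\in\mathcal A$.*

*Proof.* **Step 1: a common model.** Enlarge $\mathcal A$ to contain $z^4,\dots,z^N$. By Lemma 4, each $a\in\mathcal A$ defines a morphism $\phi_a:M\to\mathbb P(R_a^*)$. Take any projective compactification $\overline M$ of $M$, and let $Y_0$ be the closure of the graph of these morphisms in $\overline M\times\prod_a\mathbb P(R_a^*)$.

Then $M$ is open and dense in $Y_0$, and each $\phi_a$ extends to $Y_0$. The bundle $H_a=\phi_a^*\mathcal O(1)$ is globally generated by $R_a$. On $M$ it agrees with $L_a$, compatibly with these sections.

Multiplication gives an isomorphism $H_a\otimes H_b\to H_{a+b}$ over $M$, sending $f\otimes g$ to $fg$. The sections $f\otimes g$ with $f\in R_a$ and $g\in R_b$ generate $H_a\otimes H_b$ on all of $Y_0$. Their images $fg\in R_{a+b}$ are regular on $Y_0$. So the map extends to a nonzero morphism of line bundles on $Y_0$, which proves the effectivity statement.

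**Step 2: transferring the formula.** Fix $a\in\mathcal A$, choose a chamber whose closure contains $a$, and let $X$ be the corresponding quotient. For $S\subseteq\{4,\dots,N\}$ with $|S|=d-m$, consider $m$ copies of $R_a$ together with the systems $R_{z^i}$ for $i\in S$.

By Lemma 4, on a stratum of $X$ of codimension $\kappa>0$, at least $d-\kappa+1$ of these $d$ systems have no base point. So Lemma 5 applies on $X$. It also applies on $Y_0$, where none of the systems has a base point and $\dim(Y_0\setminus M)<d$. The two applications compute the length of the same subscheme of $M$. Hence
$$L_a^m\prod_{i\in S}L_{z^i}=H_a^m\prod_{i\in S}H_{z^i}.$$
Expanding (4), we conclude that

$$d!\,e_m(a)=\sum_{|S|=d-m}H_a^m\prod_{i\in S}H_{z^i}. \tag{6}$$

**Step 3: passing to pencils.** Let $D$ be a globally generated line bundle on an irreducible projective variety $Z$ of dimension $d$. Two general sections $f,g$ have a common zero set $B$ that is empty or of codimension at least two. Let $Z'\subset Z\times\mathbb P^1$ be the closure of the graph of $(f:g)$. Write $\rho:Z'\to Z$ for the projection and $\eta$ for the pullback of $\mathcal O_{\mathbb P^1}(1)$.

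The bundle $\eta$ is nef, and $\eta^2=0$. The difference $\rho^*D-\eta$ is represented by a divisor supported over $B$, whose pushforward to $Z$ is zero. By the projection formula,
$$\eta\cdot\rho^*D_2\cdots\rho^*D_d=D\cdot D_2\cdots D_d$$
for all line bundles $D_2,\dots,D_d$ on $Z$.

Apply this construction successively to $H_{z^4},\dots,H_{z^N}$, pulling back all bundles at each step. We obtain a birational morphism $Y\to Y_0$ and nef bundles $\eta_4,\dots,\eta_N$ of square zero. By the last display, applied one factor at a time, (6) remains true with $\prod_{i\in S}H_{z^i}$ replaced by $\prod_{i\in S}\eta_i$.

Put $A=\eta_4+\dots+\eta_N$. Then
$$A^j=j!\sum_{|S|=j}\ \prod_{i\in S}\eta_i ,$$
which gives (5). Nefness and effectivity are preserved by pullback to $Y$. ∎

## 4. The inequalities

We use the Khovanskii–Teissier inequalities [La, Theorem 1.6.1 and Variant 1.6.2]. On an irreducible projective variety of dimension $d$, let $\alpha,\beta$ be nef classes and let $\Gamma$ be a product of $d-p$ nef classes. Then

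$$(\alpha^i\beta^{p-i}\Gamma)^p\ \ge\ (\alpha^p\Gamma)^i\,(\beta^p\Gamma)^{p-i}\qquad(0\le i\le p). \tag{7}$$

We also use that a product of nef classes has nonnegative degree on every effective cycle. In particular, (5) shows that $e_m(a)\ge0$.

**Proof of Theorem B(2).** Pad the vectors with zeros so that $N\ge4$. We may assume $m\le d$, since otherwise both sides vanish. Apply Proposition 6 to $\{a,b,a+b\}$, and put $\Gamma=A^{d-m}$ and $H'=H_a+H_b$. Since $H_{a+b}-H'$ is effective or trivial,
$$(H_{a+b}^m-H'^m)\,\Gamma=(H_{a+b}-H')\sum_{i=0}^{m-1}H_{a+b}^i\,H'^{\,m-1-i}\,\Gamma\ \ge0 .$$
Expanding $H'^m$ and applying (7) with $p=m$ gives
$$H'^m\Gamma\ge\Big((H_a^m\Gamma)^{1/m}+(H_b^m\Gamma)^{1/m}\Big)^m .$$
Together with (5), these two inequalities prove the claim. ∎

**Proof of Theorem B(1).** Delete the zero entries of $a$. If at most three entries remain, or if some $a_i=|a|/2$, then $F_a=1$ by the Clebsch–Gordan rule. So assume that $N\ge4$ and that $a$ lies in the interior of $\mathcal K$.

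We first check that $\deg F_a=N-3=d$. Take $b\in\Lambda$ in some chamber. Then $e_d(b)=L_b^d/d!>0$. For large integers $r$, the vector $ra-b$ is admissible. Part 2 then gives $r^de_d(a)=e_d(ra)\ge e_d(b)>0$.

Put $s_m=H_a^mA^{d-m}=d!\,(d-m)!\,e_m(a)$. Inequality (7) with $p=2$ and $\Gamma=H_a^{m-1}A^{d-m-1}$ gives $s_m^2\ge s_{m-1}s_{m+1}$. This is the first inequality in (1).

With $p=d$, inequality (7) gives $s_m\ge s_d^{m/d}s_0^{1-m/d}$. Since $s_0=(d!)^2$ and $s_d=d!\,e_d(a)$, this is the second inequality in (1). ∎

**Proof of Theorem A(2) and A(3).** The vector $a$ of Lemma 1 depends linearly on $(k,c)$, and $\dim P_{k,c}=n-1$ when $0<k<C$. Apply Theorem B. ∎

**Proof of Corollary C.** For $m\ge1$, the function $f(a)=e_m(a)^{1/m}$ on admissible vectors is nonnegative, symmetric, homogeneous of degree one and superadditive.

Part 1 follows from Lemma 1 and the identity $(k-1,c)+(k+1,c)=2(k,c)$.

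By Young's rule, $K_{\lambda\mu}$ is the multiplicity of the $GL_2$-module of highest weight $\lambda$ in $\bigotimes_i S^{\mu_i}$. Hence
$$K_{t\lambda,t\mu}=F_a(t),\qquad a=(\mu,\lambda_1-\lambda_2).$$
Here $|a|=2\lambda_1$, so $a$ is admissible exactly when all $\mu_i\le\lambda_1$, that is, when $K_{\lambda\mu}>0$. This proves part 2 and the second assertion of part 3.

Finally, suppose $\nu$ is dominated by $\mu$, and pad both to the same length. Then $\nu$ is a rational convex combination of permutations of $\mu$. So for some $q\geq1$, the vector $q\nu$ is a sum of $q$ such permutations. The properties of $f$ give $qf(\nu,\lambda_1-\lambda_2)\ge qf(\mu,\lambda_1-\lambda_2)$. ∎

## 5. The mixed volume formula

We prove Theorem A(1). Let $N=n+2$, so that $d=n-1$, and put
$$a=(c,k,C-k),\qquad w^j=(1,\dots,1,j,n-j)\quad(1\le j\le d).$$
Under Lemma 1, these vectors correspond to $P$ and $\Delta_{j,n}$.

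The vector $a'=a+(0,\dots,0,\frac12,\frac12)$ lies in $\mathcal K$. Choose a chamber $\mathcal D$ whose closure contains it. Each $u_I(a)$ is an integer within $\frac12$ of $u_I(a')$, so $a\in\overline{\mathcal D}$ as well. Also $u_{[n]}(a')=\frac12$. Thus every subset of $[n]$ is short, and no short set contains both $n+1$ and $n+2$.

We claim that on the corresponding quotient $X$,

$$d!\,F_a(t)=\prod_{j=1}^d(tL_a+L_{w^j}). \tag{8}$$

Expand the left side by (2) and the right side by (3). If $I$ contains exactly one of $n+1$ and $n+2$, the numbers $u_I(w^j)$ run through $2-|I|,\dots,n-|I|$. So the terms indexed by $I$ agree. The remaining terms are indexed by all $I\subseteq[n]$. On each side they form an alternating sum, over $\{0,1\}^n$, of a polynomial of degree at most $n-1$ in the indicator vector of $I$. Such a sum is zero, and (8) follows.

The last two points never coincide on $X$, so we place them at $(0:1)$ and $(1:0)$. Stratify $X$ by the sets
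$$J_0=\{i\le n:x_i=0\},\qquad J_\infty=\{i\le n:y_i=0\}.$$
A nonempty stratum has codimension $\kappa=|J_0|+|J_\infty|$. Since $[n]$ is short, the open stratum is the whole torus $T=(\mathbb C^*)^n/\mathbb C^*$.

By Lemma 1, $R_{w^j}$ is spanned by the monomials $\prod_{i\in S}x_i\prod_{i\in[n]\setminus S}y_i$ with $|S|=j$. It therefore has no base point on the stratum when $|J_\infty|\le j\le n-|J_0|$. If $\kappa>0$, the number of indices $j\in[d]$ violating this condition is at most
$$\max(|J_\infty|-1,0)+\max(|J_0|-1,0)\le\kappa-1 .$$
The system $R_a$ has no base point, by Lemma 4.

Lemma 5 now applies. For $S\subseteq[d]$ with $|S|=d-m$, the number $L_a^m\prod_{j\in S}L_{w^j}$ counts, with multiplicity, the common zeros in $T$ of $d$ general Laurent polynomials. Up to translation, their Newton polytopes are $m$ copies of $P$ and the $\Delta_{j,n}$ with $j\in S$.

Bernstein's theorem [Be] says that this count is $d!$ times the mixed volume of the Newton polytopes. Substituting in (8) and using multilinearity of mixed volume proves Theorem A(1). ∎

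For hypersimplices, the formula expresses every Ehrhart coefficient through Postnikov's mixed Eulerian numbers [Po]. For example,
$$3!\operatorname{ehr}(\Delta_{2,4},t)=4t^3+(4+4+4)t^2+(4+6+4)t+6 .$$

## 6. The unit-circle conjecture

We prove Theorem D. Define
$$Q_n(z;y_1,\dots,y_n)=\sum_{\sigma\in\mathfrak S_n}\ \prod_{\gamma\text{ cycle of }\sigma}z\Big(1-\prod_{i\in\gamma}y_i\Big).$$

**Claim.** $Q_n\ne0$ whenever $\operatorname{Re}z>0$ and all $|y_i|<1$.

The polynomial $Q_n$ is symmetric in the $y_i$ and affine in each of them. By the Grace–Walsh–Szegő theorem [RS, §3.4], any value that such a polynomial takes with all $y_i$ in a disc is also taken at a point $(y,\dots,y)$ with $y$ in that disc. So we may assume that all $y_i$ equal $y$.

The exponential formula gives
$$\Phi(s):=\sum_{n\ge0}Q_n(z;y,\dots,y)\frac{s^n}{n!}=\Big(\frac{1-ys}{1-s}\Big)^z .$$
Thus $(1-s)(1-ys)\Phi'=z(1-y)\Phi$. The numbers $g_n=n[s^n]\Phi$ therefore satisfy $g_0=0$, $g_1=z(1-y)\ne0$, and
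$$g_{n+1}=\Big(1+y+\frac{z(1-y)}n\Big)g_n-y\,g_{n-1}\qquad(n\ge1).$$
As long as $g_n\ne0$, define $w_n$ by $g_{n+1}=(1+(1-y)w_n)g_n$. The recurrence becomes
$$w_n=\frac zn+\frac{v_n}{1-v_n},\qquad\text{where } v_1=y,\quad v_{n+1}=\frac{y\,w_n}{1+w_n}.$$

Suppose $g_n\ne0$ and $|v_n|<1$. Then $\operatorname{Re}\frac{v_n}{1-v_n}>-\frac12$, so $\operatorname{Re}w_n>-\frac12$. Equivalently, $|w_n|<|1+w_n|$. Hence $|v_{n+1}|<1$ and
$$g_{n+1}=(1+w_n)(1-v_{n+1})g_n\ne0 .$$
The claim follows by induction.

Now substitute $y_i=x^{c_i}$ with $|x|<1$. As a polynomial in $z$, $Q_n$ has degree exactly $n$, because its leading coefficient is $\prod_i(1-x^{c_i})$. By the claim and the Gauss–Lucas theorem, $\partial_z^rQ_n\ne0$ for $\operatorname{Re}z>0$ and $r\le n$.

As $z\to0^+$, the function $\partial_z^rQ_n$ converges locally uniformly in $x$ to $r!\,(1-x)^rp_r(x)$. This limit is not identically zero, since $p_r(0)>0$. By Hurwitz's theorem, $p_r$ has no root in $|x|<1$.

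Every summand defining $p_r$ is palindromic of degree $C-r$, so $p_r$ is too. It therefore has no root in $|x|>1$ either. ∎

## 7. Sharpness and scope

**The constant in (1) is asymptotically optimal.** The slice $P_{d,(1,\dots,1,d)}\subset\mathbb R^{d+1}$ is lattice equivalent to the cube $[0,1]^d$. It has
$$\frac{e_m^2}{e_{m-1}e_{m+1}}=\Big(1+\frac1m\Big)\Big(1+\frac1{d-m}\Big).$$
Let $d\to\infty$ with $d-m$ fixed. This shows that no larger constant depending only on $d-m$ is possible.

The extra factor $1+1/m$, which Newton's inequalities would provide, cannot be included in general. For $\Delta_{2,4}$ we have $e_2^2/(e_1e_3)=18/7<3$.

**Theorem B reaches outside the polypositroids.** Formula (2) gives
$$F_{(2,2,2,2,2)}(t)=\tfrac52t^2+\tfrac52t+1 .$$
A lattice polytope with this Ehrhart polynomial is a polygon with area $5/2$ and lattice perimeter $5$. Suppose its edges were parallel to roots of type A, as they are for every polypositroid.

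The perimeter is odd, so the polygon is not a parallelogram. Its edge directions are therefore among $\pm\alpha_1,\pm\alpha_2,\pm\alpha_3$, for roots with $\alpha_1+\alpha_2+\alpha_3=0$. Let $l_i^\pm\ge0$ be the corresponding lattice lengths. Since the boundary closes up, $\delta=l_i^+-l_i^-$ is independent of $i$, and we may assume $\delta\ge0$.

The equation $3\delta+2\sum_il_i^-=5$ forces $\delta=1$ and $\sum_il_i^-=1$. The polygon is then a trapezoid of area $3/2$, a contradiction.

**The Brunn–Minkowski inequality fails for polypositroids.** Let $D=\Delta_{5,10}$. Inclusion–exclusion gives
$$\operatorname{ehr}(D,t)=\sum_{j=0}^4(-1)^j\binom{10}j\binom{(5-j)t+9-j}{9}=1+\frac{1627}{252}t+\frac{21689}{1008}t^2+\cdots .$$
Thus $e_1(D)^2<42<2e_2(D)$. The polytopes $P=D\times\{0\}$, $Q=\{0\}\times D$ and $P+Q=D\times D$ are polypositroids in $\mathbb R^{20}$, and
$$e_2(P+Q)=2e_2(D)+e_1(D)^2<4e_2(D)=\Big(\sqrt{e_2(P)}+\sqrt{e_2(Q)}\Big)^2 .$$
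So Theorem A(3) does not extend to Minkowski sums of arbitrary polypositroids, even when the sum is again a polypositroid.
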